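# Synchronization and modularity on arbitrary networks: a sharp degree threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas and Díaz-Guilera observed, in simulations of six networks, that long-lived synchronization patterns of the Kuramoto model define partitions of high modularity. We prove a quantitative form of this relation for the nonlinear dynamics started from random phases. It holds on every regular network of $N$ nodes with degree at least $N/(\ln N)^{2-\eta}$, and on every network of that minimum degree when the coupling is normalized by the degree. Every long-lived pattern cuts a vanishing fraction of the links, and the pair correlations on the first plateau follow an explicit formula. On regular networks, a single snapshot asymptotically matches the modularity of any partition that cuts a fraction $o(1/\ln N)$ of the links. The exponent 2 is optimal: some regular networks of degree at least $N/(\ln N)^{2+\eta}$ keep a positive fraction of their links out of phase forever. Without the normalization, an arbitrarily small spread of degrees can have the same effect.

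## 1 Introduction

Many biological, social and technological networks consist of groups of nodes with many internal links and few external ones. The usual measure of the quality of such a division is the modularity [1,2]. Consider a simple graph with $N$ nodes, $m$ links, adjacency matrix $A$ and degrees $k_i$, and put $\pi_i=k_i/2m$. The modularity of a partition $\mathcal P$ is

$$Q(\mathcal P)=1-\mu(\mathcal P)-S(\mathcal P),\qquad S(\mathcal P)=\sum_{B\in\mathcal P}\Big(\sum_{i\in B}\pi_i\Big)^2,\tag{1}$$

where $\mu$ is the fraction of links that join different groups.

Communities also leave a trace in the dynamics. Identical oscillators released from random phases tend to lock group by group [3]. Arenas and Díaz-Guilera [4] found numerically that the most persistent groupings have large modularity when the degrees are homogeneous, and that hubs spoil the agreement.

Later work has treated related problems. For linear diffusion, Markov stability connects time scales with modularity [5], and block models can be recovered from snapshots [6]. For Kuramoto oscillators on block models, Nguyên, Lee and Stolz [7] describe the formation of clusters by a Gaussian approximation and their later motion by mean-field theory. Continuum limits such as [8] hold on fixed time intervals, whereas leaving a random initial state takes a time of order $\ln N$. Finally, almost every initial state ends in complete synchrony on good expanders [9] and on all networks of minimum degree above $0.6929\ldots N$ [10]. These last theorems concern the final state and not the intermediate patterns.

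Here we analyze the nonlinear model, with the initial conditions and the observable of [4], without any assumption on the wiring. We prove the relation between persistence and modularity, identify the topological scale that synchronization selects, and find the degree below which the mechanism can fail.

Section 2 presents the model and Section 3 the networks. Section 4 states and proves the results, and Section 5 discusses their scope.

## 2 The dynamical model

In a rotating frame, identical oscillators obey

$$\dot\theta_i=\sum_jP_{ij}\sin(\theta_j-\theta_i).\tag{2}$$

The initial phases are independent and uniform, and $\mathbb E$ denotes the average over them. The *uniform coupling* $P=A/k_{\max}$ is the model of [4], up to the unit of time. The *normalized coupling* is $P_{ij}=A_{ij}/k_i$. The two coincide on regular networks.

We write

$$\ell=\ln N,\qquad \ell_2=\ln\ln N,\qquad K=N\max_{ij}P_{ij},$$

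so that $K=N/k_{\min}$ for the normalized coupling. Throughout, $N$ is large and $K\le\ell^3$. The letter $C$ and the symbol $O(\cdot)$ stand for absolute constants. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ are weighted by $\pi$. Products, powers and inequalities of vectors are entrywise, and derivatives of moduli and maxima are upper right derivatives.

### 2.1 Synchronization from random phases

With $z_i=e^{\mathrm i\theta_i}$ and $z^0=z(0)$, Eq. (2) becomes

$$\dot z=V(z,Pz),\qquad V(u,h)=\tfrac12(h-u^2\bar h).$$

For a prescribed field $h(t)$, the flow of $\dot u=V(u,h)$ is a Möbius automorphism of the unit disc. This fact underlies the reductions of Watanabe and Strogatz and of Ott and Antonsen [11–13]. We use the Ott–Antonsen equation, forced by the initial fluctuations:

$$\dot a=V(a,f),\qquad f=Pa+Pz^0,\qquad a(0)=0.\tag{3}$$

Its linearization has the solution $w(t)=(e^{tP/2}-I)z^0$. Since $\frac{d}{dt}|a|^2=(1-|a|^2)\operatorname{Re}(\bar af)$, we have

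$$|a|<1,\qquad \tfrac{d}{dt}|a|\le\tfrac12(1-|a|^2)|f|.\tag{4}$$

Put $\kappa=\ell\sqrt{K/N}$, $U(t)=\kappa e^{t/2}$ and $Z=\operatorname{diag}((z_j^0)^2)$. Let $\Omega$ be the event that

$$\|Pz^0\|_\infty\le\kappa,\qquad \max_{ij}|(PZP)_{ij}|\le\ell(K/N)^{3/2}.$$

By Hoeffding's inequality, $\Omega$ fails with probability at most $8N^2e^{-\ell^2/4}$, which is negligible in every estimate below. On $\Omega$, Eq. (4) gives $\|a\|_\infty+\kappa\le U$. The cubic term in (3) is then at most $U^3/2$, and so

$$\|a\|_\infty\le U,\qquad \|f\|_\infty\le\min(U,2),\qquad \|a-w\|_\infty\le U^3.\tag{5}$$

### 2.2 Order parameters

The local order parameter of [3,4] is $\rho_{ij}(t)=\mathbb E\cos(\theta_i-\theta_j)$. Fix a threshold $\Theta\in(0,1)$. The *pattern* at time $t$ is the partition into connected components of the graph that joins $i$ and $j$ when $\rho_{ij}(t)>\Theta$.

A single run also defines a partition. Cut the circle into $b$ equal arcs, with a uniformly random origin, and group the nodes whose phases lie in the same arc. We call this the *snapshot* $\mathcal S_b(t)$.

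The *frustration* is

$$\mathcal E(t)=\frac1{2m}\sum_{ij}A_{ij}\big[1-\cos(\theta_i-\theta_j)\big].$$

It never increases, for either coupling. For the normalized coupling, $\dot{\mathcal E}=-2\|\dot\theta\|_2^2$.

We compare these quantities with

$$H=Pe^{\ell(P-I)/2},\qquad g=\sqrt N\,Hz^0,\qquad c_{ij}=\frac{(HH^T)_{ij}}{\sqrt{(HH^T)_{ii}(HH^T)_{jj}}},\tag{6}$$

and we put $\hat g_i=g_i/|g_i|$, with $\hat g_i=1$ if $g_i=0$. The number $c_{ij}$ is a variant of the communicability cosine [14]. Describing an unstable system by a saturated linear field is an old approximation in phase ordering [15]. The argument of a matrix exponential was proposed as a description of Kuramoto trajectories in [16]; see also [17].

## 3 Networks

We consider three classes. Fix $\eta\in(0,1)$.

- *Arbitrary networks of large degree.* The only requirement is $k_{\min}\ge N/\ell^{2-\eta}$. Unequal or nested communities, rings and hubs are all allowed. Such networks can have stable twisted states with frustration of order one [18].

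- *A hierarchical module with nearly equal degrees.* Fix a small $J>0$, depending on $\eta$, and let $L\to\infty$. Put $q_L=J^2$, $q_{x-1}=q_x^{1+\eta/5}$ for $1\le x\le L$, and $\ell_0=(q_0q_1)^{-1/2}$.

  Take eight complete binary trees of depth $L$, indexed by $j\in\mathbb Z_8$, and join corresponding leaves into $2^L$ rings of length eight. We call the vertices of this skeleton *blocks*. Define a symmetric matrix $W$ on the blocks. It has weight $q_x$ between a block of level $x$ and each of its children, and weight $J$ between ring neighbours. Its diagonal is chosen so that the row sums at level $x$ equal $1-\gamma_x$, where $\gamma_0=0$ and $\gamma_x=q_x$ for $x\ge1$.

  Now replace each block by $n$ nodes, with $n$ even, and put $d=n-1$. Join blocks $B\ne B'$ by a regular bipartite graph of degree $dW_{BB'}$, and place a regular graph of degree $dW_{BB}$ inside $B$. All degrees lie in $[(1-J^2)d,d]$. The roots have the largest degree and play the role of hubs.

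- *A regular network of modules.* Take $M=\lceil\ell_0^{2+\eta/2}\rceil$ modules. Give each node of level $x$ a further $d\gamma_x/M$ links into each of the $M$ copies of its block, its own included. All degrees now equal $d$.

In the last two classes we choose $n$ so that $\ln N\sim\ell_0$. The weights $q_x$ and $J$ are rounded to multiples of $M/d$, a relative change of $N^{-1+o(1)}$ that affects none of the estimates. With $\vartheta=\eta/(10+\eta)$,

$$q_0=\ell^{-1-\vartheta+o(1)},\qquad q_1=\ell^{-1+\vartheta+o(1)},\qquad 2^L\le\ell_2^{C_\eta},\tag{7}$$

where $C_\eta$ denotes a constant depending only on $\eta$.

## 4 Synchronization and community structure

Put $\varepsilon=\ell_2^4\,(K/\ell^2)^{1/4}$. It tends to zero on the first class of networks.

**Theorem 1.** *On any network with normalized coupling and $K\le\ell^2$:*

*(i) $|\rho_{ij}(t)|\le C\ell^{-1/2}$ for all $i\neq j$ and $t\le\ell-5\ell_2$;*

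*(ii) $\mathbb E\,\mathcal E(t)\le C\varepsilon$ for all $t\ge\ell+\ell_2$;*

*(iii) $\mathbb E\|z(t)-\hat g\|_2^2\le C\varepsilon\,(t-\ell)$ for all $t\ge\ell+\ell_2$.*

**Theorem 2.** *The following statements hold uniformly over networks with $k_{\min}\ge N/\ell^{2-\eta}$ and normalized coupling.*

*(i) Every pattern $\mathcal P$ that lasts longer than $6\ell_2$, other than the partition into isolated nodes, satisfies*

$$1-S(\mathcal P)-\frac{C\varepsilon}{1-\Theta}\le Q(\mathcal P)\le1-S(\mathcal P).$$

*(ii) Throughout the interval $\ell+\ell_2\le t\le\ell+\ell^{\eta/5}$,*

$$\sum_{ij}\pi_i\pi_j\,|\rho_{ij}(t)-R(c_{ij})|\to0,\qquad R(c)=\int_0^{\pi/2}\frac{c\cos^2\phi}{\sqrt{1-c^2\sin^2\phi}}\,d\phi .$$

*(iii) In the same interval, with $b=\lceil\varepsilon^{-1/4}\rceil$ and $\chi=Nk_{\max}/2m$,*

$$\mathbb E\,Q(\mathcal S_b(t))\ge\max_{\mathcal P}\big[Q(\mathcal P)-3\chi\ell\,\mu(\mathcal P)\big]-o(1).$$

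**Theorem 3.** *For each $\eta\in(0,1)$ there are $c>0$ and arbitrarily large connected networks of each of the following kinds:*

*(i) regular, with degree at least $N/\ell^{2+\eta}$;*

*(ii) with all degrees in $[(1-\eta)d,d]$, where $d\ge N/\ell_2^{C_\eta}$.*

*On these networks the uniform coupling gives $\mathbb E\,\mathcal E(t)\ge c$ for all $t\ge0$, and $\mathbb E\,\mu(\mathcal S_b(t))\ge c$ for all $b\ge16$ and $t\ge\ell+4\ell_2$.*

Theorem 2(i) says that a persistent pattern has asymptotically the largest modularity allowed by the volumes of its groups. By part (iii), if an optimal partition has $\chi\ell\mu\to0$, then one run attains the maximum modularity up to $o(1)$, with probability tending to one. Conversely, a nontrivial partition with $\mu$ bounded away from zero is never persistent, even if it maximizes $Q$ on a regular network.

The scale $\mu\sim1/\ell$ can be seen in part (ii). Take a regular network with a fixed number $r$ of equal groups, in which each node sends a fraction $\mu/(r-1)$ of its links to each other group. The groups contribute the eigenvalues $1$ and $\lambda=1-r\mu/(r-1)$ to $P$. Suppose the remaining eigenvalues are bounded away from 1. The spectral decomposition of $HH^T=P^2e^{\ell(P-I)}$ then gives $c_{ij}\to1$ within groups, and

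$$c_{ij}=\frac{1-y}{1+(r-1)y}+o(1),\qquad y=\lambda^2e^{-\ell(1-\lambda)},$$

between groups. The contrast is complete if $\mu\ell\to0$ and vanishes if $\mu\ell\to\infty$.

We now give the proofs. Auxiliary letters are local to each subsection.

### 4.1 Validity of the reduced equation

Call a vector $p\ge0$ *admissible* if $\sum_jp_j\le1$ and $p_j\le K/N$ for all $j$. The rows of $P$ are admissible.

**Lemma 1.** *For either coupling, any admissible $p$ and any $t\le T_*:=\ell+4\ell_2$,*

$$\mathbb E\Big|\sum_jp_j\big(z_j(t)-a_j(t)\big)\Big|\le N^{-1/10}.$$

*Proof.* We write $\prec$ for an inequality that holds up to a factor $\ell^C$. Note that $\int_0^{T_*}\min(U,2)\,dt=O(\ell_2)$. Let $y$ solve $\dot y=V(y,f)$ with $y(0)=z^0$, and put $\xi=y-z^0-a$. On $\Omega$ we have $|y-z^0|\le2U$ and $|\xi|\le3U$.

*Averages of $\xi$ are small.* Fix $j$. Define $a^{(j)},f^{(j)},y^{(j)},\xi^{(j)}$ by replacing $z_j^0$ with $0$ in the forcing $Pz^0$, and nowhere else. On $\Omega$, the quantity $D=\|a-a^{(j)}\|_\infty+K/N$ bounds $\|f-f^{(j)}\|_\infty$ and satisfies

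$$\dot D\le\big[\tfrac12+C\min(U,1)\big]D.$$

Also $\frac d{dt}|y-y^{(j)}|\le D+|f|\,|y-y^{(j)}|$. Hence $\|\xi-\xi^{(j)}\|_\infty\prec e^{t/2}/N$.

Condition on all initial phases except the $j$th. This fixes $f^{(j)}$, and it fixes $\xi_l^{(j)}$ for $l\ne j$. The value $y_j^{(j)}$ is a Möbius function of $z_j^0$ that sends $0$ to $a_j^{(j)}$. By the mean value property, $\xi_j^{(j)}$ has conditional mean zero. It follows that $|\mathbb E\,\xi_j\bar\xi_l|\prec e^tN^{-3/2}$ for $l\neq j$. The diagonal terms contribute less, so

$$\mathbb E\Big|\sum_jp_j\xi_j\Big|\prec e^{t/2}N^{-3/4}.\tag{8}$$

*The true solution stays near $y$.* Let $\|u\|_*$ be the maximum of $\sum_jp_j|u_j|$ over admissible $p$. It lies between $N^{-1}\sum|u_j|$ and $KN^{-1}\sum|u_j|$. Put $r=Py-f=P\xi$. By (8) and Markov's inequality,

$$\int_0^{T_*}e^{-t/2}\|r\|_*\,dt\le N^{-5/8}$$

outside an event of probability $\prec N^{-1/8}$. Assume this bound and $\Omega$.

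The error $u=z-y$ satisfies

$$\dot u=V(z,Pu+r)+V(z,f)-V(y,f).$$

Put $x=\|u\|_*$ and $h=\|Pu\|_\infty\le x$. In the equation for $Pu$, split $P(z^2\overline{Pu})$ into $PZP\bar u$ and a remainder of size at most $2(2U+x)h$. On $\Omega$ we have $\|PZP\bar u\|_\infty\le\ell^{-3}x$. Therefore

$$\dot x\le h+\|f\|_\infty x+\|r\|_*,\qquad \dot h\le(\tfrac12+2U+x)h+(U+\ell^{-3})x+\|r\|_*.$$

While $U\le\ell^{-3}$ and $x\le1/\ell$, the sum $Y=h+x/\ell$ obeys $\dot Y\le(\frac12+\frac3\ell)Y+2\|r\|_*$. This gives $x\prec N^{-1/8}$, so the condition $x\le1/\ell$ does not fail in this period.

After $U$ reaches $\ell^{-3}$, only a time $O(\ell_2)$ remains. During it $\dot x\le3x+\|r\|_*$, so $x\prec N^{-1/8}$ up to $T_*$.

Finally, $z-a=u+\xi+z^0$ and $\mathbb E|\sum_jp_jz_j^0|\le\sqrt{K/N}$. Together with (8), this proves the lemma. ∎

### 4.2 Proof of Theorem 1

We have $|\dot z_i|\le|(Pz)_i|$. Lemma 1 and (5) give $\mathbb E|z_i(t)-z_i^0|\le2U(t)+2\ell N^{-1/10}$ for $t\le\ell$. Since $U(\ell-5\ell_2)\le\ell^{-1/2}$ and $\rho_{ij}(0)=0$, part (i) follows.

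For the other parts, put

$$t_0=\ell-8\ell_2,\qquad T=\ell+\ln(\ell/\sqrt K),\qquad G(t)=e^{(t-\ell)/2}.$$

Let $\beta(t)=F(G(t)|g|)$, where $F(x)=x/\sqrt{1+x^2}$, so that $\dot\beta=(\beta-\beta^3)/2$. We compare $a$ with $\beta\hat g$. The error is controlled by

$$\Delta=\|(I-P)g\|_1+\frac{\|a(t_0)-\beta(t_0)\hat g\|_1+\kappa}{G(t_0)}.$$

Different parts of the network may saturate at different times. The next lemma shows that, up to powers of $\ell_2$, the error still grows only at the linear rate $1/2$.

**Lemma 2.** *On $\Omega$, the quantity $X=\sum_i\pi_i\big(\beta_i-\operatorname{Re}a_i\bar{\hat g}_i\big)$ satisfies $X(T)\le C\ell_2^3\,G(T)\Delta$.*

*Proof.* We start with two inequalities of Kato type. Since $\pi P=\pi$,

$$\sum_{ij}\pi_iP_{ij}|g_j|\big(1-\operatorname{Re}\hat g_j\bar{\hat g}_i\big)=\sum_i\pi_i\operatorname{Re}\big[\bar{\hat g}_i(g-Pg)_i\big]\le\Delta.\tag{9}$$

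The vector $P|g|-|g|$ is at least $-|(I-P)g|$ and has $\pi$-mean zero. Its positive part therefore has norm at most $\Delta$. As $F$ is increasing, concave and 1-Lipschitz, the vector $r=(P\beta-\beta)_+$ satisfies $\|r\|_1\le G\Delta$.

*Amplitudes.* Let $s=(|a|-\beta)_+$, so that $P|a|\le\beta+r+Ps$. Comparing (4) with the equation for $\beta$ gives $\dot s\le\frac12(Ps+r+\kappa)$. Hence $\frac d{dt}\|s\|_1\le\frac12\|s\|_1+G\Delta$. Since $T-t_0\le9\ell_2$,

$$\|s\|_1\le C\ell_2\,G\Delta\qquad(t_0\le t\le T).\tag{10}$$

*Phases.* Let $u$ be a complex number, let $|v|=|v'|=1$, and let $\sigma>0$. The triangle inequality for the unit vectors $u/|u|$, $v'$ and $v$ gives

$$|u|-\operatorname{Re}u\bar v\le(1+\sigma)\big(|u|-\operatorname{Re}u\bar v'\big)+(1+\sigma^{-1})|u|\big(1-\operatorname{Re}v'\bar v\big).\tag{11}$$

Apply this with $u=a_j$, $v=\hat g_i$, $v'=\hat g_j$, and average with the weights $\pi_iP_{ij}$. Using $|a|\le G|g|+s$ and (9), we find

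$$\sum_i\pi_i\operatorname{Re}\big[\bar{\hat g}_i(a-Pa)_i\big]\le\sigma\big(X+\|s\|_1\big)+(1+\sigma^{-1})\big(G\Delta+2\|s\|_1\big).$$

For numbers in $[0,1]$ one has $x_1x_2x_3\le\beta^3+\sum_k(x_k-\beta)_+$. Hence

$$|a|^2|f|\le\beta^3+2s+Ps+r+\kappa.$$

Insert these two bounds in

$$2\dot X=\sum_i\pi_i\Big[\beta_i-\beta_i^3-\operatorname{Re}\bar{\hat g}_if_i+\operatorname{Re}\bar{\hat g}_ia_i^2\bar f_i\Big].$$

The terms $\beta^3$ cancel. With $\sigma=1/\ell_2$ and (10), we obtain $\dot X\le\frac12(1+\sigma)X+C\ell_2^2G\Delta$. Since $X(t_0)\le G(t_0)\Delta$, integration proves the lemma. ∎

*The size of $\Delta$.* Let $\psi$ be a real function with $|\psi(\lambda)|\le B|\lambda|$ on $[-1,1]$. Reversibility of $P$ and the spectral theorem give

$$\mathbb E\|\psi(P)z^0\|_2^2=\sum_j\pi_j\big(\psi(P)^2\big)_{jj}\le B^2\sum_j\pi_j(P^2)_{jj}\le B^2K/N.\tag{12}$$

For $\psi=\sqrt N\lambda(1-\lambda)e^{-\ell(1-\lambda)/2}$ we may take $B=\sqrt N/\ell$. Thus $\mathbb E\|(I-P)g\|_1\le\sqrt K/\ell$. This is the origin of the exponent 2.

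Next, $w(t_0)-G(t_0)g=\psi(P)z^0$ with

$$\psi(\lambda)=\big(e^{t_0\lambda/2}-1\big)-\lambda e^{t_0/2-\ell(1-\lambda)/2}.$$

For $\lambda\le1/2$, each of the two terms is at most $|\lambda|\ell e^{t_0/4}$ in modulus. For $\lambda=1-x\ge1/2$,

$$0\le e^{-t_0/2}(\psi+1)=e^{-t_0x/2}\big[1-(1-x)e^{-4\ell_2x}\big]\le C\ell_2/\ell.$$

So (12) applies with $B=Ce^{t_0/2}\ell_2/\ell$.

On $\Omega$, both $a-w$ and $Gg-\beta\hat g$ are at most $U^3$ in modulus, and $U(t_0)^3\le\ell^{-2}G(t_0)$. Altogether,

$$\mathbb E[\Delta\mathbf 1_\Omega]\le C\ell_2\sqrt K/\ell.\tag{13}$$

*Saturation.* The rows of $H$ are probability vectors with entries at most $K/N$. Hence $\mathbb E|g_i|^2=N\sum_jH_{ij}^2\ge1$, and each summand of $g_i$ has modulus at most $K/\sqrt N$. The Berry–Esseen theorem, applied to $\operatorname{Re}g_i$, gives

$$\Pr(|g_i|\le x)\le C\big(x+K/\sqrt N\big).$$

Since $1-F(x)\le\min(1,x^{-2})$, it follows that $\mathbb E\|1-\beta(T)\|_1\le C/G(T)$. Now $G(T)=(\ell^2/K)^{1/4}$. By Lemma 2 and (13), the three quantities $\|1-\beta\|_1$, $G\Delta$ and $X$ at time $T$ all have mean at most $C\varepsilon$ on $\Omega$.

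*Return to the oscillators.* Put $\mathcal D(u,v)=\sum_{ij}\pi_iP_{ij}(1-\operatorname{Re}u_j\bar v_i)$. The first line below follows from (9) and $1\le G|g|+1-\beta$. The others follow from (11) with $\sigma=1$.

$$\begin{aligned}
\mathcal D(\hat g,\hat g)&\le G\Delta+2\|1-\beta\|_1,\\
\mathcal D(z,\hat g)&\le\|Pz-Pa\|_1+2\big(X+\|1-\beta\|_1\big)+2\mathcal D(\hat g,\hat g),\\
\|z-\hat g\|_2^2&\le4\mathcal D(z,\hat g)+4\mathcal D(\hat g,\hat g),\\
\mathcal E=\mathcal D(z,z)&\le2\mathcal D(z,\hat g)+\|z-\hat g\|_2^2.
\end{aligned}$$

By Lemma 1, all four left sides have mean at most $C\varepsilon$ at time $T\le\ell+\ell_2$. Monotonicity of $\mathcal E$ proves (ii). The identity $\dot{\mathcal E}=-2\|\dot\theta\|_2^2$ gives $\|z(t)-z(T)\|_2^2\le(t-T)\mathcal E(T)/2$, which proves (iii). ∎

### 4.3 Proof of Theorem 2

(i) By Theorem 1(i), all nodes are isolated until time $\ell-5\ell_2$. The pattern is therefore present at some time $t\ge\ell+\ell_2$. Each link between two of its groups has $\rho_{ij}(t)\le\Theta$. Hence $(1-\Theta)\mu\le\mathbb E\,\mathcal E(t)\le C\varepsilon$.

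(ii) In the stated interval, Theorem 1(iii) gives $\mathbb E\|z-\hat g\|_2^2\to0$. We may thus replace $\rho_{ij}$ by $\mathbb E\operatorname{Re}\hat g_i\bar{\hat g}_j$.

Take any sequence of networks and pairs with $c_{ij}\to c$. By the Lindeberg theorem, $g_i$ and $g_j$, scaled to unit variance, converge jointly to circular complex Gaussian variables with correlation $c$. The mean cosine of the angle between such variables is $R(c)$ [19]. Compactness of $[0,1]$ makes the convergence uniform.

(iii) Given the phases, the arcs separate $i$ from $j$ with probability at most $b|z_i-z_j|/4$. So $\mathbb E\,\mu(\mathcal S_b)\le Cb\sqrt\varepsilon\to0$.

If $c_{ij}\le1/2$, the limiting Gaussian angle has a bounded density. Since $b\to\infty$, such pairs contribute $o(1)$ to $\mathbb E\,S(\mathcal S_b)$. Let $\mathcal P$ be any partition, and let $\sum'$ run over pairs in different groups of $\mathcal P$. As $c_{ij}\ge0$,

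$$\mathbb E\,S(\mathcal S_b)\le S(\mathcal P)+2\sum{}'\pi_i\pi_jc_{ij}+o(1).$$

Now $c_{ij}\le N(HH^T)_{ij}$ and $\pi_iH_{ik}=\pi_kH_{ki}$. Therefore

$$\sum{}'\pi_i\pi_jc_{ij}\le N\sum_k\pi_k^2\sum{}'H_{ki}H_{kj}\le2\chi\sum_k\pi_k\sum_{i\notin\mathcal P(k)}H_{ki},$$

where $\mathcal P(k)$ is the group of $k$.

The matrix $H$ describes a random walk with $1+\ell/2$ steps on average. In the stationary state, each step changes group with probability $\mu(\mathcal P)$. The last double sum is thus at most $(1+\ell/2)\mu(\mathcal P)$. Substitution in (1) completes the proof. ∎

### 4.4 Proof of Theorem 3

We use the two hierarchical networks of Section 3, with $P=A/d$. Their degrees satisfy the stated bounds by (7). The idea is that the roots lock first, with independent phases, and pass these phases down the trees. The rings lock before the average over modules has grown enough to align them. Below, $o(1)$ refers to $L\to\infty$ at fixed $J$.

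*Step 1: the linear profile.* Consider the walk on the blocks of one module with generator $(W-I)/2$. It is killed at rate $\gamma_x/2$. Let $\varphi_x$ be its probability of reaching a root from level $x$. Then $\varphi_0=1$, the sequence $\varphi_x$ decreases, and

$$q_{x-1}(\varphi_{x-1}-\varphi_x)=q_x\varphi_x+2q_x(\varphi_x-\varphi_{x+1})\qquad(1\le x\le L),$$

with the last term absent for $x=L$. Hence $\varphi_{x-1}\le4(q_x/q_{x-1})\varphi_x$. Since $64q_x^3/q_{x-1}^2\le64J\le1$, we obtain

$$\varphi_L\ge\ell^{-1-\vartheta-o(1)},\qquad W\varphi\le\varphi,\qquad W\varphi^3\le2\varphi^3.\tag{14}$$

For data $\zeta$ on the roots, let $\Phi\zeta$ be the expected value of $\zeta$ at the first root reached, counting killed walks as zero. Take the data $\omega^j$, where $\omega=e^{\mathrm i\pi/4}$. By symmetry, their extension is $\omega^j\psi_x$. Here $\psi$ solves the same equations as $\varphi$, with an extra loss $J'=(2-\sqrt2)J$ at level $L$.

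The number $\psi_{L-1}$ is at least the probability of reaching a root before level $L$. That probability is at least $\varphi_{L-1}-\varphi_L=(q_L/q_{L-1})\varphi_L$. Also $\psi_L=q_{L-1}\psi_{L-1}/(q_{L-1}+q_L+J')$. Thus

$$\tau:=\psi_L/\varphi_L\in[J/3,\,1].$$

Now put

$$\zeta_B=n^{-1/2}\sum_{i\in B}z_i^0,\qquad v(t)=\frac{e^{t/2}}{\sqrt n},\qquad \Lambda(t)=v(t)\,e^{t(W-I)/2}\zeta,\qquad\varrho(t)=\tau\varphi_Lv(t).$$

Define $t_0$ and $T$ by $v(t_0)=\ell^{-4}$ and $\varrho(T)=J^{-2}$. Then $t_0\sim\ell$ and

$$v(T)\le\ell^{1+\vartheta+o(1)},\qquad T-t_0\le12\ell_2,\qquad T\le\ell+4\ell_2.$$

Call a module *tame* if $|\zeta_B|\le\ell_2$ on all its blocks. Call it *twisted* if, in addition, $|\zeta-\omega^j|\le J^3$ at root $j$ for every $j$. By Hoeffding's inequality, all modules are tame with probability $1-o(1)$. By the central limit theorem, each is twisted with probability at least some $p_J>0$.

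The walk is alive at time $t$ without having met a root with probability at most $e^{-q_1t/2}$. It meets a root and leaves it again by time $t$ with probability at most $\varphi_xq_0t$. By (7) and (14), both bounds are $o(\varphi_x/\ell_2)$ on $[t_0,T]$. So $\Lambda=v\,(\Phi\zeta+o(\varphi))$ in a tame module. In a twisted module this gives

$$|\Lambda|\le u:=2v\varphi,\qquad\Lambda=\varrho\,\big(\omega^j+O(J^2)\big)\ \text{ on the leaves of tree }j.\tag{15}$$

*Step 2: saturation of the rings.* In each tame module, let $\alpha$ solve $\dot\alpha=V(\alpha,W\alpha)$ with $\alpha(t_0)=\Lambda(t_0)$. In the other modules put $\alpha=0$.

Consider a twisted module. From $\frac d{dt}|\alpha|\le\frac12W|\alpha|$ and (14) we get $|\alpha|\le u$. Then

$$\tfrac d{dt}|\alpha-\Lambda|\le\tfrac12W|\alpha-\Lambda|+\tfrac12u^3.$$

By (14), $u^3$ is a supersolution of this inequality, so $|\alpha-\Lambda|\le u^3$. Let $t_1$ be the time at which $u_L=J^{3/2}$. At that time (15) gives $\alpha=\varrho(\omega^j+O(J^2))$ on the leaves. Moreover $T-t_1=O(\ln J^{-1})$.

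On a leaf, write $W\alpha=\alpha+\delta$ and $s=|\alpha|/\sqrt{1-|\alpha|^2}$. In polar coordinates,

$$\tfrac d{dt}\ln(s/\varrho)=O(|\delta|/|\alpha|),\qquad\tfrac d{dt}\arg\alpha=O(|\delta|/|\alpha|).$$

The field received from the parent block is at most $\min(2J^2u_L,J^2)\le12J\min(\varrho,1)$. As long as $s/\varrho\in[\frac12,2]$ on all leaves, their moduli are comparable to $\min(\varrho,1)$, and so $|\delta|/|\alpha|=O(J)$. Both $\ln(s/\varrho)$ and $\arg\alpha$ then change by $O(J\ln J^{-1})$ on $[t_1,T]$, so for small $J$ the condition on $s/\varrho$ persists. At time $T$, on the leaves of tree $j$,

$$1-|\alpha|\le CJ^4,\qquad\arg\alpha=\pi j/4+O(J\ln J^{-1}).\tag{16}$$

*Step 3: comparison with the true dynamics.* Regard $\alpha$ as a vector on the nodes, constant on each block, and put $y=a-\alpha$. Let $\langle\cdot\rangle$ denote the average over the $M$ modules. Terms containing it are absent in the network with a single module. Assume $\Omega$ and that all modules are tame.

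Let $\Pi$ be the operator that averages over each block. It commutes with $P$, and $\|P-\Pi\|_{\infty\to\infty}\le CJ$. Hence $(I-\Pi)z^0$ contributes at most $\kappa t_0e^{CJt_0}\le N^{-1/3}$ to $w(t_0)$.

On vectors constant on blocks, $P$ acts as $\alpha\mapsto W\alpha+\gamma\langle\alpha\rangle$. So $\Pi z^0$ contributes $\Lambda(t_0)$, with an error at most $\ell_2/\sqrt n+2v(t_0)\|\langle\zeta\rangle\|_\infty$. By (5), $\|a(t_0)-w(t_0)\|_\infty=O(\ell^{-9})$.

The field in (3) is $f=W\alpha+Py+r$, where $r=Pz^0+\gamma\langle\alpha\rangle$. The vectors $\zeta$ and $\alpha$ are independent across modules and have mean zero by rotation invariance. Also $|\alpha|\le v\ell_2$. For each of the $\ell^{o(1)}$ blocks of a module, therefore,

$$\mathbb E|\langle\zeta\rangle_B|^2=1/M,\qquad\mathbb E|\langle\alpha\rangle_B|^2\le v^2\ell_2^2/M.$$

Markov's inequality now shows that, in both networks and with probability $1-o(1)$,

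$$\frac{\|y(t_0)\|_\infty}{v(t_0)}+\int_{t_0}^T\frac{\|r\|_\infty}{v}\,dt\le\ell^{-1-\eta/4+o(1)}.$$

The error obeys $\dot y=V(a,Py+r)-\frac12(a+\alpha)\,\overline{W\alpha}\;y$, and $|W\alpha-\alpha|\le CJ$. While $\|y\|_\infty\le J$, at a node where $|y_i|$ is largest we have

$$\tfrac d{dt}|y_i|\le\Big[\tfrac12(1+|\alpha_i|^2)-|\alpha_i|^2+CJ\Big]|y_i|+\|r\|_\infty\le(\tfrac12+CJ)|y_i|+\|r\|_\infty.$$

Thus $\|y\|_\infty\le\ell^{\vartheta-\eta/4+12CJ+o(1)}$ up to time $T$. Since $\vartheta<\eta/10$, this tends to zero when $J$ is small.

Apply Lemma 1 to the uniform weights on each block. There are at most $\ell^3$ blocks, so with probability $1-o(1)$ every block average of $z(T)$ equals $\alpha(T)+o(1)$.

*Step 4: the twist is permanent.* Fix a ring in a twisted module. By (16), all but a fraction $O(J^2)$ of the nodes in each of its blocks have phase within $J$ of $\arg\alpha$ at time $T$. Call these nodes the *core* of the block. Whatever the other nodes do, a core node obeys

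$$\dot\theta_i=\frac1n\sum_{l\in\text{core}}\sin(\theta_l-\theta_i)+O(J).$$

While it is below $\pi/2$, the phase diameter $D$ of a core therefore satisfies $\dot D\le-\frac12\sin D+CJ$. It stays $O(J)$ forever.

Let $\Psi_j$ be the mean phase of core $j$. The forces inside a core cancel in this mean. Links to non-core nodes, to the parent block and to other modules have total weight $O(J^2)$ per node. Hence

$$\dot\Psi_j=J\big[\sin(\Psi_{j+1}-\Psi_j)-\sin(\Psi_j-\Psi_{j-1})\big]+O(J^2).$$

Let $x\in\mathbb R^8$ be the vector $(\Psi_j-\pi j/4)_j$ with its mean removed. While its Euclidean norm is at most $\pi/24$, the phase differences lie in $[\pi/6,\pi/3]$, where the sine has slope at least $1/2$. The Laplacian of the ring has spectral gap $2-\sqrt2>1/2$. Therefore

$$\tfrac d{dt}|x|\le-\tfrac J4|x|+CJ^2.$$

By (16), $|x|=O(J\ln J^{-1})$ for all $t\ge T$.

For small $J$, at least half of the ring links in a twisted module thus join phases more than $\pi/6$ apart at all times $t\ge T$. Ring links form at least a fraction $J$ of all links, and each module is twisted with probability at least $p_J$. This proves both lower bounds for $t\ge T$. Monotonicity of $\mathcal E$ extends the first one to all $t\ge0$. ∎

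## 5 Conclusions

The relation observed in [4] holds asymptotically on every regular network of degree at least $N/(\ln N)^{2-\eta}$, whatever its wiring. With normalized coupling it extends to networks with hubs. The correlations on the first plateau are set by a random walk of about $\frac12\ln N$ steps, whereas modularity counts the links crossed in one step. This explains why the two descriptions agree for weakly connected groups and can disagree otherwise.

The underlying fact, that almost all links come into phase, fails on some regular networks once the exponent exceeds 2. With uniform coupling it can fail on much denser networks, because groups of slightly higher degree lock first and impose their phases on the rest.

The results are asymptotic, and the constants give no useful bound at the sizes simulated in [4]. The optimality in Theorem 2(iii) is proved for snapshots, not for threshold patterns. Theorem 3 shows that extending Theorem 1 to substantially sparser networks requires assumptions on their structure.
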